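# How much of the phase space structure of a disordered eigenstate is fixed by its density?

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In 2002, Ingold, Wobst, Aulbach and Hänggi asked what phase space methods reveal about disordered quantum systems [1]. Their answer, developed also in [2,3], rested on numerical diagonalization and perturbation theory. In two and three dimensions, weak disorder spreads the Husimi function of an eigenstate and stronger disorder contracts it again. They associated this contraction with the Anderson transition. Varga and Pipek [4] observed that similar information can be extracted from smeared position and momentum distributions.

Much more is now known about the model itself. Recent preprints establish pure point spectrum in two dimensions and an absolutely continuous energy interval at weak disorder in dimensions $d\ge3$ [5]. Yang and Yin [6] prove complete delocalization in position on a torus of side $L$, for $d\ge3$ and disorder strength $L^{-1/2+\varepsilon}\le W\le L^{-\varepsilon}$. Gao [7] proposes a proof of diffusion at fixed weak disorder. Such statements do not determine the phase space volume of an extended state. A plane wave and a random wave are equally extended in position, but the first occupies about $L^{d/2}$ Planck cells and the second about $L^d$.

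Here we determine this volume from the position density. At any fixed disorder, in any dimension, the Wehrl entropy of **every** eigenstate equals the entropy of its smeared density up to $o(\ln L)$ (Theorem 1). No assumption on the phase is made, so the critical point is included.

When the averaged spectral function is bounded, the same holds for generalized inverse participation ratios of order up to $d/(d-1)$ (Theorem 2). Finally, using estimates from [5,7], we derive the spreading reported in [1] for the three-dimensional model at fixed weak disorder, measured by the Wehrl entropy (Theorem 3).

## 2 Phase space methods on a lattice

We work on the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$ with $L$ large, and write $\mathcal L=\ln L$. Constants $c,C$ do not depend on $L$. A quantity is *negligible* if it is $O(e^{-c\mathcal L^2})$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(L^{-D})$ for every $D$.

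### 2.1 The Husimi function

For $k\in(2\pi/L)\mathbb T$ put $e_k(y)=e^{ik\cdot y}$ and $\hat u(k)=\sum_y e^{-ik\cdot y}u(y)$. The average over $k$ is denoted by $\langle\cdot\rangle_k$. We use two norms,
$$\|u\|^2=\sum_y|u(y)|^2=\langle|\hat u|^2\rangle_k,\qquad \|u\|_A=\langle|\hat u|\rangle_k .$$
The usual bound on the Dirichlet kernel gives, for any rectangular box $B$,
$$\|1_Be_k\|_A\le(C\mathcal L)^d. \tag{1}$$

Let $g(y)\propto\exp(-|y|^2/4\sigma^2)$ with $\|g\|=1$, where $|y|$ is the distance on the torus. As in [1], $\sigma=\sqrt{L/4\pi}$. For a normalized state $\psi$ put $h_x(y)=g(y-x)\psi(y)$. The Husimi function and the smeared density are
$$\rho(x,k)=|\hat h_x(k)|^2,\qquad n(x)=\langle\rho(x,k)\rangle_k=\sum_y g(y-x)^2|\psi(y)|^2 .$$
Thus $\sum_xn(x)=1$ and $n(x)\le CL^{-d/2}$.

### 2.2 Entropy and inverse participation ratios

The Wehrl entropy and the phase space inverse participation ratios of order $q>1$ are
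$$S=-\sum_x\langle\rho\ln\rho\rangle_k,\qquad P_q=\sum_x\langle\rho^q\rangle_k .$$
The quantity $P=P_2$ is used in [1] as a numerically convenient substitute for $S$. The counterparts that depend only on $|\psi|^2$ are
$$S_\sigma=-\sum_xn\ln n,\qquad R_q=\sum_xn^q .$$
Jensen's inequality gives
$$S\le S_\sigma,\qquad P_q\ge R_q . \tag{2}$$

For a state on a single site, $\rho$ does not depend on $k$ and (2) holds with equality. For a plane wave, $S_\sigma=d\mathcal L$ but $S=\frac d2\mathcal L+O(1)$. For a coherent state, $S_\sigma=\frac d2\mathcal L+O(1)$ but $S=O(1)$. The gap in (2) can therefore be of leading order. We shall show that disorder closes it.

### 2.3 Sums of independent measurements

We need a one-sided restricted isometry estimate. The method, Maurey's sampling argument applied at several accuracies, comes from compressed sensing [8]. Bourgain used related entropy arguments for random Schrödinger operators [9].

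**Lemma 1.** *Let $X_1,X_2,\dots$ be at most $L^d$ independent random matrices acting on $\mathbb C^{\mathbb T}$. Suppose that $\sum_i\mathbb E\|X_iu\|^2\le a\|u\|^2$ for all $u$, and that $\|X_ie_k\|^2\le b$ for all $i,k$. Then w.o.p., simultaneously for all $u$,*
$$\sum_i\|X_iu\|^2\le Ca\|u\|^2+Cb\mathcal L^4\|u\|_A^2 ,$$
*where $C$ depends only on $d$.*

*Proof.* By scaling, take $b=\|u\|_A=1$, so that $\|X_iu\|\le1$. Splitting $\hat u$ into real and imaginary parts writes $u$ as the mean of a random vector with values in $\{0,\pm2e_k,\pm2ie_k\}_k$. Let $\tau$ run through $1,\frac12,\frac14,\dots$, ending at the first value below $L^{-d}$. Let $\mathcal W_\tau$ be the set of averages of $N_\tau=\lceil\mathcal L^2/\tau\rceil$ such values. It does not depend on $u$ and has at most $(4L^d+1)^{N_\tau}$ elements.

For $w\in\mathcal W_\tau$ put $Z_\tau(w)=\#\{i:\|X_iw\|\ge\sqrt\tau/2\}$. A sum $Z$ of independent indicators satisfies $\mathbb E2^Z\le e^{\mathbb EZ}$, hence $\mathbb P(Z\ge2\mathbb EZ+s)\le2^{-s}$. By a union bound, w.o.p.
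$$Z_\tau(w)\le2\,\mathbb EZ_\tau(w)+C\mathcal L^3/\tau\quad\text{for all }\tau\text{ and all }w\in\mathcal W_\tau. \tag{3}$$

Fix a realization satisfying (3) and a vector $u$. Draw $w$ by averaging $N_\tau$ independent samples with mean $u$. For any matrix $X$ with $\max_k\|Xe_k\|\le1$, the variable $\|X(w-u)\|$ has mean at most $2/\sqrt{N_\tau}$. Changing one sample changes it by at most $4/N_\tau$. By McDiarmid's inequality, it exceeds $\sqrt\tau/4$ with negligible probability.

Let $X_i'$ be an independent copy of $X_i$. By Fubini's theorem and Markov's inequality, some $w\in\mathcal W_\tau$ satisfies both
$$\max_i\|X_i(w-u)\|\le\sqrt\tau/4,\qquad\sum_i\mathbb P\big(\|X_i'(w-u)\|>\sqrt\tau/4\big)\le1 .$$
For this $w$, (3) gives
$$\#\{i:\|X_iu\|^2\ge\tau\}\le Z_\tau(w)\le2+2\sum_i\mathbb P\big(16\|X_i'u\|^2\ge\tau\big)+C\mathcal L^3/\tau .$$
Multiply by $2\tau$ and sum over $\tau$. The right side becomes at most $128\,a\|u\|^2+C\mathcal L^4$. The left side becomes at least $\sum_i\|X_iu\|^2-1$. ∎

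## 3 Anderson model in phase space

The Hamiltonian is $H=T+V$, where $(T\psi)(x)=-\sum_{|e|=1}\psi(x+e)$. The $V_x$ are independent, with a common law that does not depend on $L$. The model of [1] has the *box law*, uniform on $I=[-W/2,W/2]$. We write $H_\infty$ for the same operator on $\mathbb Z^d$.

Fix a compact energy interval $J$. For $z=E+i\eta$ with $0<\eta\le1$ put
$$G=(H-z)^{-1},\qquad F_z=\eta\operatorname{Im}G=\frac{\eta^2}{(H-E)^2+\eta^2}.$$
We repeatedly use the Combes–Thomas bound $|G_{xy}|\le C\eta^{-1}e^{-c\eta|x-y|}$, valid for every real potential and on every subdomain [10].

For $H_\infty$, the mean of $F_z$ is a convolution operator. Its symbol $a(k,z)$ is the averaged spectral weight of the plane wave $e_k$ in a Lorentzian window of width $\eta$. Define
$$a(\eta)=\sup_{k,\ E\in J}a(k,E+i\eta).$$

**Theorem 1.** *For any $d\ge1$ and any law, w.o.p. every eigenstate with energy in $J$ satisfies*
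$$0\le S_\sigma-S\le C\big(\ln\mathcal L+\mathcal L\,a(1/\mathcal L)\big). \tag{4}$$
*For the box law with any $W>0$, the right side is $o(\ln L)$, and $J$ may contain the whole spectrum.*

**Theorem 2.** *Let $d\ge2$ and suppose that $a(\eta)\le C\eta$. Then the right side of (4) is $O(\ln\ln L)$. Moreover, for fixed $q>1$ and $\varepsilon>0$, w.o.p. every eigenstate with energy in $J$ satisfies*
$$R_q\le P_q\le L^{\varepsilon+\frac12\max\{0,\,(d-1)q-d\}}\,R_q . \tag{5}$$
*In particular $P\le L^{-1+2\varepsilon}$. The hypothesis holds in each of these cases:*

*(a) $V_x$ is the sum of an arbitrary variable and an independent Cauchy variable of any width $\gamma>0$.*

*(b) The law is the box law and $W-2\max_{E\in J}|E|>(2d-1)\pi+2$.*

### 3.1 The averaged spectral function

We first verify the two cases of Theorem 2. In case (a), Lloyd's contour integration [11] replaces the Cauchy variables by the shift $z\to z+i\gamma$. Hence $\|\mathbb EG\|\le1/\gamma$ and $a(\eta)\le\eta/\gamma$.

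In case (b), we average the walk expansion of $G_{0x}$, as in [12]. A site visited $j$ times contributes $t_j=\mathbb E(V_0-z)^{-j}$. With $\Delta=W/2-|E|$, direct integration gives $|t_1|\le\pi/(2\Delta)$ and $|t_j|\le\Delta^{-j}$ for $j\ge2$, for all $\operatorname{Im}z>0$.

Each step therefore costs $1/\Delta$, and each new site at most a further $\pi/2$. A backward step never reaches a new site, so the series converges if $(2d-1)\pi/2+1<\Delta$. It equals $\mathbb EG_{0x}$ by analytic continuation from large $\operatorname{Im}z$. Thus $\sum_x|\mathbb EG_{0x}|\le C$, as required.

For arbitrary $W$ we need a nonperturbative argument.

**Proposition 1.** *For the box law with any $W>0$, $a(\eta)\to0$ as $\eta\to0$.*

*Proof.* We work on $\mathbb Z^d$. Let $\theta_x$ denote translation of the potential. On $L^2$ of the disorder, consider the bounded self-adjoint operator
$$(H_k\Phi)(V)=-\sum_{|e|=1}e^{ik\cdot e}\,\Phi(\theta_eV)+V_0\Phi(V).$$
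The wave $u=\eta Ge_k$ has the form $u(x)=e^{ik\cdot x}U_\eta(\theta_xV)$, where
$$U_\eta=\eta(H_k-z)^{-1}1,\qquad a(k,z)=\mathbb E|U_\eta|^2 .$$
By the spectral theorem, $U_\eta$ converges in $L^2$ to a solution $U$ of $H_kU=EU$. Also, $a(k,z)$ is continuous in $(k,E)$ and decreases to $\mathbb E|U|^2$. By Dini's theorem it suffices to prove $U=0$ for each $(k,E)$.

If $U\ne0$, then $|\mathbb E\,\overline UH_kU|<(2d+W/2)\,\mathbb E|U|^2$. We may therefore assume $|E|<2d+W/2$.

*Step 1: changing one site produces a vanishing scattered flux.* Let $Q_x$ be the identity minus the average over $V_x$. These projections commute. Let $\Pi_j$ project onto the subspace where $\mathcal N=\sum_xQ_x$ exceeds $j$.

Translations preserve $\mathcal N$, and multiplication by $V_0$ raises it by at most one. Hence $\Pi_jp(H_k)1=0$ for polynomials $p$ of degree at most $j$. In
$$U_\eta=i\int_0^\infty\eta e^{-\eta t}e^{-it(H_k-E)}1\,dt$$
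we use Taylor's formula for $t\le cj$ and obtain $\|\Pi_jU_\eta\|\le2^{-j}+e^{-cj\eta}$. Since $U_\eta\to U$ and $\Pi_j\to0$ strongly, dominated convergence gives
$$\eta\sum_x\|Q_xU_\eta\|^2=\int_0^\infty\|\Pi_{\lfloor s/\eta\rfloor}U_\eta\|^2\,ds\longrightarrow0 .$$

Let $v,v'$ be independent values of $V_0$. By stationarity, $\sum_x\|Q_xU_\eta\|^2=\frac12\mathbb E\sum_x|u^v(x)-u^{v'}(x)|^2$. The resolvent identity gives
$$u^v-u^{v'}=(v'-v)\,U_\eta^{v'}\,G^v\delta_0,\qquad\eta\|G^v\delta_0\|^2=\operatorname{Im}G^v_{00}.$$
Consequently
$$\mathbb E\big[(v-v')^2\,|U_\eta^{v'}|^2\operatorname{Im}G^v_{00}\big]\longrightarrow0. \tag{6}$$

*Step 2: the origin scatters with positive probability.* Put $\omega=\pi^{-1}\int_I\operatorname{Im}G_{00}^v\,dv$. It does not depend on $V_0$, and $\omega\le1$ by the rank-one formula. We claim that there are a cube $B$ centered at $0$ and $c_0>0$ such that
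$$\mathbb P_B(\omega\ge c_0)\ge c_0 \tag{7}$$
for all small $\eta$ and all potentials outside $B$. Here $\mathbb P_B$ refers to the potentials inside $B$. The argument is a local variant of Wegner's lower bound on the density of states [13].

By the Schur formula, the restriction of $G$ to $B$ is $(T_B+V_B-\Sigma-z)^{-1}$. The matrix $\Sigma$ is supported on the boundary of $B$, depends only on the exterior, and has $\operatorname{Im}\Sigma\ge0$. Set $V_x=\zeta+\xi_x$ in $B$, with $\xi_0=0$ and $|\xi_x|\le\delta$.

As a function $f(\zeta)$, the entry $G_{00}$ is rational. It is analytic with positive imaginary part for $\operatorname{Im}\zeta\le0$, and behaves as $1/\zeta$ at infinity. It is therefore the Stieltjes transform of the probability measure $\nu(dv)=\pi^{-1}\operatorname{Im}f(v)\,dv$.

For $\operatorname{Im}\zeta\le-4d$, the restricted resolvent has norm at most $1/(4d)$. Iterating its equation from the origin reproduces the walk expansion up to the radius $R$ of $B$, with remainder $O(2^{-R})$. Thus
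$$f(\zeta)\to(T+\zeta-E)^{-1}_{00}\qquad\text{as }R\to\infty\text{ and }\delta,\eta\to0,$$
uniformly in $\xi$ and the exterior. So $\nu$ converges weakly to a measure with support $[E-2d,E+2d]$.

Choose an open interval $I'$ within this support whose closure lies in the interior of $I$. Fix $R$ large and $\delta<\operatorname{dist}(I',\partial I)$ small. Then $\nu(I')\ge c$ for all small $\eta$. Integration over $\xi$ gives $\mathbb E_B\,\omega\ge c\,(2\delta/W)^{|B|-1}$. Since $\omega\le1$, (7) follows.

*Step 3: conclusion.* For fixed exterior, Cramer's rule gives $U_\eta=p_1/p_2$, where $p_1,p_2$ are polynomials of degree at most one in each $V_x$, $x\in B$. Put $M_\eta=\|p_1\|_\infty/\|p_2\|_\infty$, with suprema over $I^B$.

The unit sphere of this space of polynomials is compact, and a nonzero polynomial vanishes only on a null set. Hence for every $\delta'>0$ there is $K$, independent of $\eta$ and the exterior, such that
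$$\mathbb P_B\big(K^{-1}M_\eta\le|U_\eta|\le KM_\eta\big)\ge1-\delta'. \tag{8}$$

Take $\delta'=c_0/4$. With probability at least $c_0/2$ over the potentials in $B\setminus\{0\}$, we have $\omega\ge c_0$ and also $|U^{v'}_\eta|\ge M_\eta/K$ for at least half of the values $v'\in I$. For any $v$, at least half of these values satisfy $|v-v'|\ge W/8$.

The expression in (6) is therefore at least $c\,\mathbb EM_\eta^2$, so $M_\eta\to0$ in $L^2$. Using (8) with arbitrary $\delta'$ shows that $U_\eta\to0$ in probability. Hence $U=0$. ∎

### 3.2 Husimi functions

The quantity $a(\eta)$ controls a fixed vector on average. We now pass to all vectors in one sample, including vectors chosen after seeing the disorder. The second part below borrows the idea of induction on scales from Fourier restriction theory.

**Proposition 2.** *Let $L^{-1/2}\le\eta\le1$. W.o.p., for all $E\in J$ and all $u$,*
$$(u,F_zu)\le Ca(\eta)\|u\|^2+b(\eta)\|u\|_A^2, \tag{9}$$
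*with $b(\eta)=\mathcal L^C\eta^{-d}$. If $a(\eta)\le C\eta$ for all $\eta\le1$, one may take $b(\eta)=L^\varepsilon\eta^{1-d}$ for any fixed $\varepsilon>0$.*

*Proof.* Let $r=\lceil\mathcal L^2/\eta\rceil$. Divide $\mathbb T$ into boxes $B$ with sides between $r$ and $2r$, and let $B^+$ be $B$ enlarged by $r$ in every direction. Put
$$X_B=\eta\,1_B(H_{B^+}-z)^{-1}1_{B^+}.$$
The boxes fall into boundedly many classes within which the $B^+$ are disjoint. Within a class the $X_B$ are independent.

By the resolvent identity and the Combes–Thomas bound, $X_B-\eta1_BG$ is negligible. So is $F_z-\sum_BX_B^*X_B$. The same comparison with $H_\infty$ gives $\|\mathbb EF_z\|\le a(\eta)$ up to a negligible error. All these errors can be absorbed, because $a(\eta)\ge\eta^2a(1)$.

Suppose that for some deterministic $\beta\ge1$, w.o.p.
$$(f,F_zf)\le\beta\quad\text{for all }E\in J\text{ and all }f=1_{B^+}e_k. \tag{10}$$
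Then w.o.p. $\|X_Be_k\|^2\le4\beta$ for all $B,k$. For fixed $E$, replace $X_B$ by zero whenever it violates this bound. This preserves independence, can only lower the mean, and w.o.p. changes nothing. Lemma 1, applied to each class, gives (9) with $b=C\mathcal L^4\beta$.

To cover all energies, use a grid of spacing $\eta$ in $J$ and the inequality $F_{E+i\eta}\le3F_{E'+i\eta}$ for $|E-E'|\le\eta$. Since $F_z\le1$, (10) always holds with $\beta=(4r)^d$. This proves the first claim.

For the second, suppose that (9) holds at a height $\eta'\le1$ with $\eta\le\eta'\le L^{\varepsilon/2}\eta$. Since $F_{E+i\eta}\le F_{E+i\eta'}$, (9) and (1) give (10) with
$$\beta=C\eta'r^d+(C\mathcal L)^{2d}\,b(\eta').$$
Thus (9) holds at height $\eta$ with
$$b(\eta)=\mathcal L^C\big(L^{\varepsilon/2}\eta^{1-d}+b(\eta')\big).$$
Starting from $b(1)=\mathcal L^C$, at most $\lceil1/\varepsilon\rceil$ steps reach any admissible $\eta$. The accumulated power of $\mathcal L$ is eventually smaller than $L^{\varepsilon/2}$. ∎

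Now let $H\psi=E\psi$ with $E\in J$. Then $(H-E)h_x=[T,g(\cdot-x)]\psi$. Since $|y|\le C\sigma^2$ on the torus,
$$|g(y+e)-g(y)|\le C(1+|y|)\sigma^{-2}g(y).$$
It follows that
$$\|h_x\|^2+\sigma^2\|(H-E)h_x\|^2\le m(x), \tag{11}$$
where
$$m(x)=L^{-2d}+C\sum_y\Big(1+\frac{|y-x|^2}{\sigma^2}\Big)g(y-x)^2|\psi(y)|^2 .$$
Summing over $x$, and separately splitting the sum at $|y-x|=\sigma\mathcal L$, gives
$$\sum_xm(x)\le C,\qquad n(x)\le m(x)\le C\mathcal L^2n(x)+2L^{-2d}. \tag{12}$$

For $\eta\ge1/\sigma$, (11) implies $\|(H-z)h_x\|^2\le\eta^2m(x)$. The Cauchy–Schwarz inequality then yields, for every $u$,
$$|(u,h_x)|^2=|(G^*u,(H-z)h_x)|^2\le m(x)\,(u,F_zu). \tag{13}$$

Consider the weight in the high peaks of the Husimi function,
$$\mu_x(s)=\big\langle\rho\,1_{\{\rho>sm(x)\}}\big\rangle_k .$$
Define $u$ by $\hat u=\hat h_x1_{\{\rho>sm(x)\}}$. Then $(u,h_x)=\|u\|^2=\mu_x(s)$ and $\|u\|_A\le\mu_x(s)/\sqrt{sm(x)}$. Equations (9) and (13) give
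$$\mu_x(s)^2\le Ca(\eta)\,m(x)\,\mu_x(s)+\frac{b(\eta)}s\,\mu_x(s)^2 .$$
We conclude that
$$\mu_x(s)\le Ca(\eta)\,m(x)\qquad\text{whenever }s\ge2b(\eta). \tag{14}$$
On the event of Proposition 2, this holds at every $x$ and for every eigenstate with energy in $J$.

### 3.3 Entropies and inverse participation ratios

*Proof of Theorem 1.* We have $S_\sigma-S=\sum_x\langle\rho\ln(\rho/n)\rangle_k$. Where $\rho\le2bm$, the logarithm is at most $\ln(2bm/n)$, which is nonnegative. Elsewhere we use $\rho\le L^dn$ and (14). By Jensen's inequality and (12),
$$S_\sigma-S\le\sum_xn\ln\frac{2bm}n+C\mathcal L\,a(\eta)\sum_xm\le\ln(Cb)+C\mathcal L\,a(\eta).$$
The choice $\eta=1/\mathcal L$, with $b=\mathcal L^C\eta^{-d}$, gives (4). The statement for the box law follows from Proposition 1. ∎

*Proof of Theorem 2.* It remains to prove the upper bound in (5). Put $\lambda=L^{\varepsilon'}$ with $\varepsilon'$ small, and use Proposition 2 with $b=\lambda\eta^{1-d}$ at all heights $\eta=2^j/\sigma\le1$, $j\ge0$.

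Let $f$ be $e_k$ restricted to the cube of radius $\sigma\mathcal L$ about $x$. Then $\hat h_x(k)-(f,h_x)$ is negligible. Equations (1), (9) and (13) at $\eta=1/\sigma$ give
$$\rho(x,k)\le s_*m(x),\qquad s_*=\lambda^2\sigma^{d-1}.$$

Next choose in (14) the smallest of our heights for which $2b(\eta)\le s$. If there is none, use $\mu_x\le m$. This gives
$$\mu_x(s)\le C\lambda^2s^{-1/(d-1)}m(x)\qquad(1\le s\le s_*).$$
Therefore
$$\langle\rho^q\rangle_k=(q-1)m^{q-1}\int_0^{s_*}s^{q-2}\mu_x(s)\,ds\le C\lambda^2\mathcal L\,s_*^{\max\{0,\,q-d/(d-1)\}}\,m^q. \tag{15}$$
By (12) and $R_q\ge L^{-d(q-1)}$, we have $\sum_xm^q\le C\mathcal L^{2q}R_q$. Summing (15) with $\varepsilon'$ small enough proves (5). The bound on $P$ follows from $R_2\le CL^{-d/2}$. ∎

The power of $\sigma$ in (15) cannot be lowered if one uses only the approximate eigenvalue relation (11). To see this, take a bounded potential, $\eta=1/\sigma$, and the indicator $f$ of a cube of side $\lceil\sigma\rceil$. Averaging over $E$ shows that $m:=(f,F_zf)\ge c\sigma^{d-1}$ for some $E$.

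The vector $h=F_zf$ satisfies (11) with equality, and $(f,h)=m$. Hölder's inequality gives $m\le C\sigma^{d/2q}\langle|\hat h|^{2q}\rangle_k^{1/2q}$. Hence
$$\langle|\hat h|^{2q}\rangle_k\ge c\,\sigma^{(d-1)q-d}\,m^q .$$

### 3.4 Spreading in three dimensions

Let $d=3$ with the box law. At $W=0$, plane waves have $S=\frac32\ln L+O(1)$. At large $W$, exponential decay of eigenfunction correlators [10] confines each eigenstate to a ball of radius $O(\ln L)$, with probability tending to one. Then again $S=(\frac32+o(1))\ln L$. The picture proposed in [1] is that the metallic states in between occupy a much larger phase space volume.

We prove this from two properties of $H_\infty$, for an interval $J$ of positive length inside its spectrum.

**(M1)** The spectrum is almost surely purely absolutely continuous in a neighborhood of $J$.

**(M2)** There is $\kappa\in(0,\frac1{10}]$ such that, for $E\in J$, small $\eta$ and $\eta^{-0.55}\le R\le\eta^{-2}$,
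$$\mathbb E\sum_{|x|>R}|G_{0x}|^2\le C\eta^{\kappa-2}R^{-2}.$$

For every sufficiently small fixed $W$, (M1) is the main theorem of the first paper in [5], on a fixed interval just above $E=-6$. On the same interval, (M2) follows from Proposition 2 and estimate (B1) of [7]. That estimate bounds $\eta^2\sum_{x\in B,\,|x-y|>R}|G_{xy}|^2$ by $CR\eta^\kappa$ for cubes $B$ of side $R$, on a torus of side about $\eta^{-20}$, except with probability smaller than any power of $\eta$. Taking expectations and applying the Combes–Thomas bound gives (M2).

The author of [7] describes the proof as awaiting independent verification. We therefore keep these inputs as explicit hypotheses. Theorems 1 and 2 do not use them.

**Theorem 3.** *Assume (M1) and (M2). With probability tending to one, all but a vanishing fraction of the eigenstates with energy in $J$ satisfy*
$$S\ge\Big(\frac32+\frac\kappa5\Big)\ln L .$$

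*Proof.* Put $\eta_1=\mathcal L^2/L$ and $\eta=L^{-3/2-\kappa/4}$. Divide $J$ into coarse windows of length between $\eta_1/2$ and $\eta_1$. Divide these into fine windows of length between $\eta/2$ and $\eta$.

Let $\psi$ belong to an orthonormal eigenbasis and have energy $E_\psi\in J$. Let $z_1$ and $z$ lie above the midpoints of its two windows, at heights $\eta_1$ and $\eta$. Write $G_1=(H-z_1)^{-1}$ and $G_\infty=(H_\infty-z)^{-1}$, where the two potentials agree on the fundamental cube centered at $0$.

Let $\chi$ be a cutoff with Lipschitz constant $C/L$, equal to $1$ for $|x|_\infty\le L/5$ and to $0$ for $|x|_\infty\ge L/4$. Set $\psi_1=(E_\psi-z_1)G_1\chi\psi$. Then
$$(H-E_\psi)\psi_1=(E_\psi-z_1)^2[\chi,G_1]\psi .$$
Up to negligible errors, $\psi_1$ equals $\psi$ on $B_0=\{|x|_\infty\le L/10\}$ and vanishes for $|x|_\infty>L/3$. We may thus regard it as a vector on $\mathbb Z^3$. On $B_0$, up to a negligible error,
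$$\psi=\underbrace{(E_\psi-z)G_\infty\psi_1}_{\phi}+(E_\psi-z_1)^2G_\infty[\chi,G_1]\psi. \tag{16}$$

To bound the last term, divide the torus into boxes with sides between $R_0=\lceil\eta_1^{-0.55}\rceil$ and $2R_0$. Write $[\chi,G_1]=K_s+K_l$, where $K_s$ retains the entries between equal or touching boxes.

Subtracting a constant from $\chi$ on each such pair of boxes gives $\|K_s\|\le CR_0/(L\eta_1)$. The range of $K_s$ is supported at distance more than $L/20$ from $B_0$. The entries of $G_1$ differ negligibly from those on $\mathbb Z^3$, so summing (M2) over dyadic distances gives
$$\mathbb E\|K_l\|_{\rm HS}^2\le CL\mathcal L\,\eta_1^{\kappa-2}.$$

We now sum the squared norms on $B_0$ of the last term of (16) over all $\psi$, using orthonormality within each window. There are $O(1/\eta_1)$ coarse windows, so the expected contribution of $K_l$ is at most
$$C\eta_1^{-1}\,\eta^{-2}\,\eta_1^4\,L\mathcal L\,\eta_1^{\kappa-2}\le\mathcal L^CL^{3-\kappa/2}.$$
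There are $O(1/\eta)$ fine windows. By (M2) with $R=L/20$, the expected contribution of $K_s$ is at most
$$C\eta^{-1}\,\eta_1^4\Big(\frac{R_0}{L\eta_1}\Big)^2L^3\,\eta^{\kappa-2}L^{-2}\le L^{2.7}.$$
Hence
$$\mathbb E\sum_\psi\|1_{B_0}(\psi-\phi)\|^2=o(L^3). \tag{17}$$

For the first term of (16), Bessel's inequality in a fine window gives
$$\sum_{\psi\text{ in the window}}|\phi(x)|^2\le C\eta\operatorname{Im}(G_\infty)_{xx}. \tag{18}$$
By (M1), the function $E\mapsto\operatorname{Im}(H_\infty-E-i\eta)^{-1}_{00}$ converges almost surely in $L^1(J)$. Its integral over the set where it exceeds $\mathcal L/3$ therefore tends to zero. That integral is at most $\pi$, so its expectation tends to zero too.

Within a fine window this function varies by at most a factor $3$. By (18), the pairs $(\psi,x)$ with $x\in B_0$ and $\operatorname{Im}(G_\infty)_{xx}>\mathcal L$ thus contribute $o(L^3)$ to $\mathbb E\sum|\phi(x)|^2$. All other pairs have $|\phi(x)|^2\le C\mathcal L\eta$. Together with (17) and translation invariance, this yields
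$$\mathbb E\sum_\psi\sum_{x\in\mathbb T}|\psi(x)|^2\,1_{\{|\psi(x)|^2>4C\mathcal L\eta\}}=o(L^3).$$

With probability tending to one, $J$ contains at least $cL^3$ eigenvalues. By Markov's inequality, all but a vanishing fraction of these states have weight $1-o(1)$ on sites where $|\psi(x)|^2\le4C\mathcal L\eta$. For them the Shannon entropy of $|\psi|^2$ is at least $(\frac32+\frac\kappa4-o(1))\ln L$. Convolution with $g^2$ cannot lower the entropy, so $S_\sigma$ obeys the same bound. Theorem 1 transfers it to $S$. ∎

In conclusion, at fixed disorder the smeared density determines the Wehrl entropy of every eigenstate to leading order. Since $S_\sigma\ge\frac d2\ln L-C$, no eigenstate occupies fewer than $L^{d/2-o(1)}$ Planck cells. If a critical state has information dimension $D_1$ at resolution $\sigma$, meaning $S_\sigma=d\ln\sigma+D_1\ln(L/\sigma)+o(\ln L)$, then it occupies $L^{(d+D_1)/2+o(1)}$ cells.

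Two questions are not settled here. For the box law, the bound $a(\eta)\le C\eta$ has been verified only in the range of Theorem 2(b). For $d\ge3$, the value $q=2$ lies above $d/(d-1)$, so (5) bounds $P$ without determining its exponent.
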